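\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\op}{\mathrm{op}}

\title{Optimal rates for low-rank estimation\\ by projected gradient descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Wainwright showed that projected gradient descent on the factor of a low-rank matrix reaches statistical precision under local descent and smoothness conditions with parameters $\alpha$ and $\beta$. Their bound needs order $\kappa^6(\beta/\alpha)^2$ iterations to halve the error, where $\kappa$ is the condition number of the factor, and its constant depends on the initialization. We determine the optimal rate. Under weaker hypotheses, $O((\beta/\alpha)^2)$ iterations suffice, with a universal constant, from every point of the ball on which the conditions hold. Under an additional one-sided curvature bound, an adaptive step size reduces this to $O(\beta/\alpha)$. Both rates are optimal among all randomized first-order methods. For noisy completion of a well-conditioned, $\mu$-incoherent $d\times d$ matrix of rank $r$, the theory gives local convergence with a constant contraction factor from $O(\mu rd\log d)$ entries.
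\end{abstract}

\section{Introduction}

A standard way to estimate a positive semidefinite matrix of rank $r$ is to write it as $FF^\top$ with $F\in\R^{d\times r}$ and to optimize over $F$~\cite{BM}. Prior knowledge such as sparsity or incoherence enters through a convex constraint on the factor. Projected gradient descent is the simplest algorithm for the resulting problem. Its analysis is delicate because the loss is nonconvex, the solutions form a curved set, and the gradient need not vanish on that set.

Chen and Wainwright~\cite{CW} gave a general theory that accommodates all three features. Their main theorem gives the contraction factor $1-c_\tau\alpha^2/(\kappa^6\beta^2)$. Here $\alpha$ and $\beta$ measure local descent and smoothness, $\kappa$ is the condition number of the true factor, and $\tau$ describes the quality of the initialization. They asked whether the dependence on $\kappa$ and $\tau$ can be improved, possibly by adaptive step sizes.

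In this paper we answer that question up to universal constants.
\begin{itemize}
\item Neither $\kappa$ nor $\tau$ plays a role. A constant step size gives the factor $1-\alpha^2/(32\beta^2)$ on the whole ball where the conditions hold, and the Lipschitz hypothesis of~\cite{CW} can be dropped (Theorem~\ref{ThmConst}).
\item If the loss also has a quadratic upper bound, an adaptive step size gives the factor $1-c\alpha/\beta$, again on the whole ball (Theorem~\ref{ThmAdapt}).
\item No first-order method improves either rate, even with randomization (Theorem~\ref{ThmLower}). In particular, the factor $1-c\alpha/\beta$ is unattainable under the hypotheses of~\cite{CW} alone.
\end{itemize}
Our conditions also allow an error proportional to the squared distance from the truth. In matrix completion, this allowance removes the quantity $\mu^2r^2$ from both the sample size and the iteration count of~\cite{CW}.

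We now describe the closest earlier work. Other general analyses of factored gradient methods~\cite{BKS,Park,WZG} start from (restricted) strong convexity of the loss in the matrix variable; see~\cite{CuiXu} for a recent framework. That assumption excludes the linear losses of sparse PCA and clustering, which the conditions of~\cite{CW} cover. The descent condition is a local form of the restricted secant inequality~\cite{ZhangYin}. Guille-Escuret et al.~\cite{GIGM} consider unconstrained problems with a convex solution set that satisfy this inequality and a linear bound on the gradient. They prove that $1-\alpha^2/\beta^2$ is the exact optimal factor for deterministic methods. Their upper bound needs a vanishing gradient, and their function class imposes no two-point smoothness, so neither of their bounds settles the present problem. For functions with Lipschitz gradient, the usual passage through the Polyak--\L{}ojasiewicz inequality~\cite{KNS} also yields $\alpha^2/\beta^2$. Hermant~\cite{Hermant} studies rates under a related aiming condition.

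Several of our tools have known origins. Lemma~\ref{LemOrbit} reflects the fact that the sensitivity of a real polar factor is governed by the two smallest singular values~\cite{KL}. Our step size rule is in the spirit of Polyak's~\cite{Polyak}. The lower bounds use randomly rotated chain functions, a technique of~\cite{WS,CDHS}, and the second of our two chains is modeled on those in~\cite{HSS,YFL}. Work on specific models is discussed after each corollary.

\paragraph{Notation:} We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\ip{\cdot}{\cdot}$ for its inner product, $\|\cdot\|_\op$ for the spectral norm, and $\|\cdot\|_{2,\infty}$ for the largest row norm. Euclidean projection onto $\cF$ is $\Pi_\cF$, and $[x]_+=\max\{x,0\}$. The symbols $c,C,c_1,C_1,\ldots$ denote positive universal constants.

\section{Background}

\subsection{The factorized problem}

Let $M^*=F^*F^{*\top}$, where $F^*\in\R^{d\times r}$ has singular values $\sigma_1\ge\cdots\ge\sigma_r>0$, and put $\kappa=\sigma_1/\sigma_r$. Given an empirical loss $\cL_n$, set $\cL(F)=\cL_n(FF^\top)$. We assume that $\cL$ is continuously differentiable and write $G=\nabla\cL$. For a closed convex set $\cF$, we study the iteration
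\begin{equation}\label{EqPGD}
F^{t+1}=\Pi_\cF\big(F^t-\eta_tG(F^t)\big).
\end{equation}
Error is measured by the distance to the set of factorizations of $M^*$:\footnote{The definition displayed in~\cite{CW} also asks for orthogonal columns. The proofs there, beginning with Lemma~1, use all rotations of $F^*$, and we follow the proofs.}
\[
\cE=\{F^*Q: Q\in O(r)\},\qquad \dist(F)=\min_{A\in\cE}\|F-A\|.
\]
When $\dist(F)<\sigma_r$, the minimizer is unique (Lemma~\ref{LemOrbit}), and we call it $\pi(F)$. Given a radius $\rho<\sigma_r$, we set
\[
\cD=\{F\in\cF:\dist(F)\le\rho\}.
\]
Following~\cite{CW}, the set $\cF$ is \emph{faithful} if $\pi(F)\in\cF$ for all $F\in\cD$.

\subsection{The theorem of Chen and Wainwright}\label{SecCW}

Let $0<\alpha\le\beta$, $\tau\in(0,1)$, $\rho=(1-\tau^2)\sigma_r$ and $0\le\eps\le(1-\tau)\sigma_r/4$. Theorem~2 of~\cite{CW} assumes that $\cF$ is faithful and that, for all $F,F'\in\cD$ and $A\in\cE$,
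\begin{subequations}
\begin{align}
\ip{G(F)}{F-A}&\ge\alpha\,\dist^2(F)-\tfrac{\beta^2}{\alpha}\|\pi(F)-A\|^2-\alpha\eps^2,\label{EqCWa}\\
\|G(F)\|&\le\beta\sigma_1,\label{EqCWb}\\
|\ip{G(F)-G(F')}{F-A}|&\le(\beta\|F-F'\|+\alpha\eps)\|F-A\|.\label{EqCWc}
\end{align}
\end{subequations}
For $F^0\in\cF$ with $\dist(F^0)\le(1-\tau)\sigma_r$ and step size $c_\tau\alpha/(\kappa^6\beta^2)$, it concludes that
\begin{equation}\label{EqCWrate}
\dist^2(F^t)\le\Big(1-\frac{c_\tau\alpha^2}{\kappa^6\beta^2}\Big)^t\dist^2(F^0)+16\eps^2 .
\end{equation}
The constant $c_\tau$ in its proof tends to zero as $\tau\to0$.

\section{Main results}

We first state our conditions, then two convergence theorems, and finally the matching lower bounds.

\subsection{Conditions on the pair $(\cL,\cF)$}

Throughout, $\cF$ is closed, convex and faithful, and
\[
0<\alpha\le\beta,\qquad 0\le2\eps<\rho<\sigma_r .
\]

\begin{dfn}[Local descent]
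For all $F\in\cD$,
\begin{equation}\label{EqD}
\ip{G(F)}{F-\pi(F)}\ge\alpha\big(\dist^2(F)-\eps^2\big).\tag{D}
\end{equation}
\end{dfn}

\begin{dfn}[Relaxed local smoothness]
For all $F,F'\in\cD$ and $A\in\cE\cap\cF$,
\begin{equation}\label{EqS}
|\ip{G(F)-G(F')}{F-A}|\le(\beta\|F-F'\|+\alpha\eps)\|F-A\|+\frac{\alpha}{100}\big(\|F-F'\|^2+\|F-A\|^2\big).\tag{S}
\end{equation}
\end{dfn}

Condition~\eqref{EqD} is the case $A=\pi(F)$ of~\eqref{EqCWa}, and~\eqref{EqS} is weaker than~\eqref{EqCWc}. Hence everything assumed so far follows from the hypotheses in Section~\ref{SecCW}. The next condition is used only for the faster rate.

\begin{dfn}[Upper curvature]
For all $F,F'\in\cD$,
\begin{equation}\label{EqU}
\cL(F')\le\cL(F)+\ip{G(F)}{F'-F}+\frac\beta2\|F'-F\|^2+\frac{\alpha}{100}\big(\dist^2(F)+\eps^2\big).\tag{U}
\end{equation}
\end{dfn}

Condition~\eqref{EqU} holds if $G$ is $\beta$-Lipschitz on the convex hull of $\cD$. It also holds for every concave $\cL$, including the sparse PCA and planted subgraph losses of~\cite{CW}.

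\subsection{Linear convergence without the condition number}

\begin{thm}\label{ThmConst}
Assume~\eqref{EqD} and~\eqref{EqS}. For any $F^0\in\cD$, the iterates~\eqref{EqPGD} with step size $\eta_t=\alpha/(32\beta^2)$ remain in $\cD$ and satisfy
\[
\dist^2(F^t)\le\Big(1-\frac{\alpha^2}{32\beta^2}\Big)^t\dist^2(F^0)+4\eps^2\qquad\text{for all }t\ge0 .
\]
\end{thm}

The proof is in Section~\ref{SecPfConst}. Relative to~\eqref{EqCWrate}, the iteration count is smaller by a factor of order $\kappa^6/c_\tau$, and no bound on the size of the gradient is required.

\begin{rem}
If $\cE\subseteq\cF$, then the range $\rho<\sigma_r$ cannot be enlarged. Take $A\in\cE$ and a unit vector $v$ with $\|Av\|=\sigma_r$. The matrix $Z=A(I-vv^\top)$ is rank deficient, so $\dist(Z)=\sigma_r$. It is the midpoint of its nearest points $A$ and $A'=A(I-2vv^\top)$. Suppose that~\eqref{EqD} held at all distances below $\sigma_r$. Approaching $Z$ from $A$ and from $A'$, and adding the two limits, would give $0\ge2\alpha(\sigma_r^2-\eps^2)$, which is false.
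\end{rem}

\subsection{Faster convergence with adaptive step sizes}

A fixed step of order $1/\beta$ need not keep the iterates in $\cD$. We therefore limit the decrease predicted by the local model,
\begin{equation}\label{EqModel}
m_t(\eta)=\max_{Z\in\cF}\Big\{\ip{G(F^t)}{F^t-Z}-\frac{\|Z-F^t\|^2}{2\eta}\Big\}.
\end{equation}
The maximizer is $\Pi_\cF(F^t-\eta G(F^t))$, so evaluating $m_t(\eta)$ costs one projection. Choose $R>0$ with $\max\{\dist(F^0),2\eps\}\le R\le\rho$; the choice $R=\rho$ is always valid. Set $b_0=R^2$. At iteration $t$, let $\eta_t$ be the first term $\eta$ of the sequence $\frac1{2\beta},\frac1{4\beta},\frac1{8\beta},\ldots$ such that
\begin{equation}\label{EqRule}
m_t(\eta)\le\frac{\alpha b_t}{2}\qquad\text{or}\qquad\eta\le\frac{\alpha}{32\beta^2}.
\end{equation}
Then take the step~\eqref{EqPGD} and set $b_{t+1}=(1-\alpha\eta_t)b_t$. An iteration uses one gradient, at most $6+\log_2(\beta/\alpha)$ projections, and no function values.

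\begin{thm}\label{ThmAdapt}
Assume~\eqref{EqD}, \eqref{EqS} and~\eqref{EqU}. For any $F^0\in\cD$, the iterates~\eqref{EqPGD} with the step sizes~\eqref{EqRule} remain in $\cD$ and satisfy
\[
\dist^2(F^t)\le2^{\,1-\alpha t/(100\beta)}R^2+8\eps^2\qquad\text{for all }t\ge0 .
\]
\end{thm}

Section~\ref{SecPfAdapt} contains the proof. Its first part shows that if~\eqref{EqU} fails, the same rule still gives $\dist^2(F^t)\le(1-\alpha^2/(64\beta^2))^tR^2+4\eps^2$.

\subsection{Optimality of both rates}

A \emph{first-order method} chooses $F^{t+1}$ as an arbitrary measurable function of a random seed and of the values $\cL(F^s),G(F^s)$ for $s\le t$.

\begin{thm}\label{ThmLower}
There is a universal constant $C_0$ such that the following hold whenever $\beta\ge C_0\alpha>0$ and $N\ge1$.
\begin{enumerate}
\item[(a)] There are a dimension $d$, a point $F^0$, and a random instance with $r=1$, $\cF=\R^d$ and $\eps=0$ that always satisfies all hypotheses of Section~\ref{SecCW}, on which every first-order method obeys, with probability at least $0.99$,
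\[
\dist^2(F^t)\ge\frac12\Big(1-\frac{C_0\alpha^2}{\beta^2}\Big)^t\dist^2(F^0)\qquad\text{for all }t\le N .
\]
\item[(b)] The same holds with $1-C_0\alpha/\beta$ in place of $1-C_0\alpha^2/\beta^2$, for instances that also satisfy~\eqref{EqU} and have $\beta$-Lipschitz gradient on $\cD$.
\end{enumerate}
\end{thm}

We prove this in Section~\ref{SecPfLower}. Thus the dimension-free cost of reducing the error by a small factor $\delta$ is $\Theta((\beta/\alpha)^2\log(1/\delta))$ gradient evaluations under the conditions of~\cite{CW}, and $\Theta((\beta/\alpha)\log(1/\delta))$ once~\eqref{EqU} is added. In the second upper bound, the reduction is measured from the known bound $R$ on the initial error.

\section{Concrete results for specific models}

The theorems can be used with any of the parameters verified in~\cite{CW}. Here we treat two models afresh. Each has a noise matrix $W$, and in each we take
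\begin{equation}\label{EqParams}
\rho=\frac35\sigma_r,\qquad\alpha=\frac{\sigma_r^2}{20},\qquad\beta=C_1\sigma_1^2,\qquad\eps=\frac{60\kappa\sqrt r\,\|W\|_\op}{\sigma_r}.
\end{equation}
We assume that the noise is small enough that $2\eps<\rho$.

\subsection{Noisy matrix completion}

Let $\Omega$ be a symmetric set of index pairs that contains each $(i,j)$ with $i\ge j$ independently with probability $p$. We observe $Y=M^*+E$ on $\Omega$, where $E$ is symmetric. Let $P$ be the orthogonal projector onto the column space of $F^*$, and assume the incoherence bound $\max_iP_{ii}\le\mu r/d$. Take
\[
\cL(F)=\frac1{2p}\sum_{(i,j)\in\Omega}\big((FF^\top)_{ij}-Y_{ij}\big)^2,\qquad\cF=\{F:\|F\|_{2,\infty}\le\nu\},
\]
where $\|F^*\|_{2,\infty}\le\nu\le3\sigma_1\sqrt{\mu r/d}$. The matrix $W$ equals $E/p$ on $\Omega$ and is zero elsewhere.

\begin{cor}\label{CorMC}
Suppose that $pd^2\ge C_2\kappa^4\mu rd\log d$. With probability at least $1-2d^{-3}$, conditions~\eqref{EqD}, \eqref{EqS} and~\eqref{EqU} hold with the parameters~\eqref{EqParams}. Consequently, for every $F^0\in\cF$ with $\dist(F^0)\le\frac35\sigma_r$,
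\[
\dist^2(F^t)\le
\begin{cases}
(1-c_1/\kappa^4)^t\,\dist^2(F^0)+4\eps^2&\text{with the constant step }c_2/(\kappa^2\sigma_1^2),\\[2pt]
2e^{-c_3t/\kappa^2}R^2+8\eps^2&\text{with the steps~\eqref{EqRule}}.
\end{cases}
\]
\end{cor}

The proof is in Section~\ref{SecPfMC}. Corollary~1 of~\cite{CW} treats the same algorithm for $\kappa=1$ and has the same order of statistical error. It needs $\max\{\mu rd\log d,\mu^2r^2d\}$ samples and order $\mu^2r^2$ iterations per halving. Here $\mu rd\log d$ samples and $O(1)$ iterations suffice. This sample size has the order that is necessary for completing incoherent matrices~\cite{CT}.

\paragraph{Initialization:} As in~\cite{CW}, the corollary is local, and we do not claim that a plain spectral estimate supplies $F^0$ at this sample size. Global guarantees with linear dependence on the rank are known for other algorithms. These include nuclear norm minimization~\cite{Hariri,Yan} and, with an extra logarithm, Riemannian methods with a multiscale initialization~\cite{CLY}; see also~\cite{OSNR}.

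\subsection{Constrained matrix regression}

We observe $y_i=\ip{X_i}{M^*}+e_i$ for $i\le n$, with symmetric $X_i$. Take $\cL(F)=\frac1{2n}\sum_i(y_i-\ip{X_i}{FF^\top})^2$ and $W=\frac1n\sum_ie_iX_i$.

\begin{cor}\label{CorReg}
Suppose that $0.99\|Z\|^2\le\frac1n\sum_i\ip{X_i}{Z}^2\le1.01\|Z\|^2$ for all symmetric $Z$ of rank at most $2r$. Then both bounds in Corollary~\ref{CorMC} hold for every closed, convex, faithful set $\cF$.
\end{cor}

Section~\ref{SecPfReg} gives the proof. The adaptive rule needs $O(\kappa^2)$ iterations per halving, against $O(\kappa^{10})$ in Corollary~2 of~\cite{CW}. The order $\kappa^2$ was known for unconstrained noiseless regression~\cite{Tu}; here the constraint is any faithful convex set.

\section{Proofs of general theorems}

\subsection{Proof of Theorem~\ref{ThmConst}}\label{SecPfConst}

We use two facts about the orbit $\cE$, proved in Section~\ref{SecPfLemmas}. The first says that each connected component of $\cE$ has a growth constant that stays bounded away from zero as $\dist(F)\to\sigma_r$.

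\begin{lem}\label{LemOrbit}
Let $\dist(F)<\sigma_r$, and let $B\in\cE$ be a nearest point to $F$. Then $B^\top(F-B)$ is symmetric, and for $Q\in O(r)$,
\[
\|F-BQ\|^2\ge\dist^2(F)+\Big(1-\frac{\dist(F)}{\sqrt m\,\sigma_r}\Big)\|B-BQ\|^2,
\]
where $m=2$ if $\det Q=1$ and $m=1$ otherwise. In particular, $\pi$ is well defined and continuous on $\{\dist<\sigma_r\}$.
\end{lem}

The second fact takes the place of a bound on the gradient.

\begin{lem}\label{LemCancel}
For all $A,B\in\cE$, we have $\ip{G(A)+G(B)}{B-A}=0$.
\end{lem}

We will show that for $F\in\cD$, $0<\eta\le\alpha/(32\beta^2)$ and $F^+=\Pi_\cF(F-\eta G(F))$,
\begin{equation}\label{EqStep}
[\dist^2(F^+)-4\eps^2]_+\le(1-\alpha\eta)\,[\dist^2(F)-4\eps^2]_+ .
\end{equation}
Since $2\eps<\rho$, this implies $F^+\in\cD$, and the theorem follows by induction.

\paragraph{Contraction along a path in $\cD$:}
Put $F(s)=\Pi_\cF(F-sG(F))$, and assume for now that $F(s)\in\cD$ for all $s\in[0,\eta]$. Write $A=\pi(F)$, $B=\pi(F^+)$ and
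\[
u=\dist(F),\quad v=\dist(F^+),\quad w=\|A-B\|,\quad\lambda=\|F^+-F\|,\quad x=\alpha\eta .
\]
The path $\pi(F(s))$ is continuous, so $A=BQ$ with $\det Q=1$. Faithfulness gives $A,B\in\cD$. By Lemma~\ref{LemOrbit} and the optimality condition for the projection,
\begin{equation}\label{EqSandwich}
v^2+0.29w^2\le\|F^+-A\|^2\le u^2-\lambda^2-2\eta\ip{G(F)}{F^+-A}.
\end{equation}
We split $F^+-A=(F^+-B)+(B-A)$. For the first part, \eqref{EqD} at $F^+$ and~\eqref{EqS} give
\[
\ip{G(F)}{F^+-B}\ge\alpha(v^2-\eps^2)-(\beta\lambda+\alpha\eps)v-\tfrac{\alpha}{100}(\lambda^2+v^2).
\]
For the second part, Lemma~\ref{LemCancel} gives
\[
\ip{G(F)}{B-A}=\tfrac12\ip{G(A)-G(F)}{A-B}-\tfrac12\ip{G(B)-G(F)}{B-A}.
\]
Apply~\eqref{EqS} to the triples $(A,F,B)$ and $(B,F,A)$, and use $\|B-F\|\le u+w$. This yields
\[
|\ip{G(F)}{B-A}|\le(\beta u+\alpha\eps)w+\tfrac\beta2w^2+\tfrac{\alpha}{100}\big(\tfrac32u^2+2w^2\big).
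\]
Substituting both bounds into~\eqref{EqSandwich}, we obtain
\begin{align*}
(1+1.98x)v^2+(0.29-\eta\beta-0.04x)w^2+(1-0.02x)\lambda^2
&\le(1+0.03x)u^2+2x\eps^2\\
&\quad+2\eta\beta\lambda v+2x\eps v+2\eta(\beta u+\alpha\eps)w .
\end{align*}
The step size satisfies $x\le\eta\beta\le1/32$ and $\eta^2\beta^2\le x/32$. Therefore
\[
2\eta\beta\lambda v\le\frac{\lambda^2}2+\frac{xv^2}{16},\qquad
2x\eps v\le\frac{xv^2}2+2x\eps^2,\qquad
2\eta(\beta u+\alpha\eps)w\le\frac{w^2}4+\frac x4(u^2+\eps^2).
\]
The terms in $\lambda^2$ and $w^2$ are absorbed by the left side, leaving
\[
(1+1.4x)v^2\le(1+0.28x)u^2+4.25x\eps^2 .
\]
Hence $(1+1.4x)(v^2-4\eps^2)\le(1+0.28x)(u^2-4\eps^2)$. Since $(1+0.28x)/(1+1.4x)\le1-x$ for $x\le1/32$, inequality~\eqref{EqStep} follows.

\paragraph{The path does not leave $\cD$:}
Suppose that $\dist(F)<\rho$ and that $\dist(F(s))$ first equals $\rho$ at some $s\le\eta$. The preceding argument applies with step size $s$. It gives $\dist(F(s))\le\max\{\dist(F),2\eps\}<\rho$, a contradiction. So~\eqref{EqStep} holds when $\dist(F)<\rho$. If $\dist(F)=\rho$, apply it at the points $A+\theta(F-A)\in\cD$ and let $\theta\uparrow1$. Both sides of~\eqref{EqStep} are continuous in $F$, which completes the proof. \qed

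\subsubsection{Proofs of Lemmas~\ref{LemOrbit} and~\ref{LemCancel}}\label{SecPfLemmas}

For Lemma~\ref{LemOrbit}, put $\Delta=F-B$. Differentiating $\|F-Be^{tK}\|^2$ at $t=0$ for skew-symmetric $K$ shows that $B^\top\Delta$ is symmetric. With $S=(I-Q)(I-Q)^\top=2I-Q-Q^\top$, it follows that
\[
\|F-BQ\|^2=\|\Delta\|^2+\ip{\Delta}{BS}+\|B-BQ\|^2 .
\]
Write $S=\sum_ks_kP_k$, where the $s_k$ are the distinct positive eigenvalues and the $P_k$ are the spectral projectors. Then $\|B-BQ\|^2=\sum_ks_k\|BP_k\|^2$.

Each $P_k$ has rank at least $m$. Indeed, the nonreal eigenvalues of $Q$ come in conjugate pairs, and $-1$ has even multiplicity when $\det Q=1$. Thus $\|BP_k\|\ge\sqrt m\,\sigma_r$, and
\[
|\ip{\Delta}{BS}|\le\|\Delta\|\sum_ks_k\|BP_k\|\le\frac{\|\Delta\|}{\sqrt m\,\sigma_r}\|B-BQ\|^2 .
\]
This proves the inequality and hence uniqueness. Continuity follows from uniqueness and the compactness of $\cE$.

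For Lemma~\ref{LemCancel}, write $B=AQ$. Rotation invariance of $\cL$ implies that $G(B)=G(A)Q$ and that $G(A)^\top A$ is symmetric. Therefore
\[
\ip{G(A)(I+Q)}{A(Q-I)}=\operatorname{trace}\big(G(A)^\top A\,(Q-Q^\top)\big)=0 .
\]
\qed

\subsection{Proof of Theorem~\ref{ThmAdapt}}\label{SecPfAdapt}

Write $h(F)=\cL(F)-\cL(F^*)$, $h_t=h(F^t)$, $\dist_t=\dist(F^t)$ and $\Delta_t=F^t-\pi(F^t)$. The following lemma is proved in Section~\ref{SecPfRay}.

\begin{lem}\label{LemRay}
Under~\eqref{EqD} and~\eqref{EqS}, every $F\in\cD$ satisfies
\[
|h(F)-\ip{G(F)}{F-\pi(F)}|\le\beta\big(\dist^2(F)+\eps^2\big)\qquad\text{and}\qquad h(F)\ge-3\beta\eps^2 .
\]
\end{lem}

The objective in~\eqref{EqModel} is $(1/\eta)$-strongly concave. If $F^t\in\cD$, then comparing its maximum with its value at $\pi(F^t)\in\cF$ gives
\begin{equation}\label{EqProx}
\dist_{t+1}^2\le\dist_t^2-2\eta_t\ip{G(F^t)}{\Delta_t}+2\eta_tm_t(\eta_t).
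\end{equation}
The rule~\eqref{EqRule} also ensures that $\eta_t\ge\alpha/(64\beta^2)$.

\paragraph{The sequence $b_t$ controls the error:}
Let $e_t=b_t+4\eps^2(1-b_t/R^2)$. Then $4\eps^2\le e_t\le R^2$ and $b_t\le e_t$. With $x=\alpha\eta_t\le1/2$, we have $e_{t+1}=(1-x)e_t+4x\eps^2$.

We claim that $\dist_t^2\le e_t$ for all $t$. This holds at $t=0$. Suppose that it holds at $t$, so that $F^t\in\cD$. If $\eta_t\le\alpha/(32\beta^2)$, the claim at $t+1$ follows from~\eqref{EqStep}. Otherwise $m_t(\eta_t)\le\alpha b_t/2$, and~\eqref{EqProx} and~\eqref{EqD} give
\[
\dist_{t+1}^2\le(1-2x)e_t+2x\eps^2+xb_t\le e_{t+1}.
\]
Hence all iterates lie in $\cD$, and
\begin{equation}\label{EqCert}
\dist_t^2\le b_t+4\eps^2 .
\end{equation}

\paragraph{Two inequalities within a phase:}
Fix $t_0$ with $b:=b_{t_0}\ge4\eps^2$. Call the set of steps $t\ge t_0$ with $b_t>b/2$ a \emph{phase}. During the phase, $\dist_t^2\le2b$ and $\dist_t^2+\eps^2\le9b/4$. Since $\eta_t\le1/\beta$, condition~\eqref{EqU} gives
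\begin{equation}\label{EqValue}
h_{t+1}\le h_t-m_t(\eta_t)+\alpha b/40 .
\end{equation}
Combining this with~\eqref{EqProx} and Lemma~\ref{LemRay}, we find that
\begin{equation}\label{EqHigh}
\dist_{t+1}^2\le\dist_t^2+\eta_t(5\beta b-2h_{t+1}).
\end{equation}

\paragraph{Counting the steps of a phase:}
Call a step \emph{long} if $\eta_t=1/(2\beta)$, and \emph{short} otherwise. A long step multiplies $b_t$ by $1-\alpha/(2\beta)$, so the phase contains at most $1+2(\log2)\beta/\alpha\le2.4\beta/\alpha$ long steps. Since $m_t\ge0$, each raises $h$ by at most $\alpha b/40$.

In a short step, the trial value $2\eta_t$ was rejected, so $m_t(2\eta_t)>\alpha b/4$. We have $m_t(\eta)\ge m_t(2\eta)/2$: evaluate~\eqref{EqModel} at the midpoint of $F^t$ and the maximizer for $2\eta$. By~\eqref{EqValue}, a short step therefore lowers $h$ by at least $\alpha b/8-\alpha b/40=\alpha b/10$.

The initial value of $h$ may be arbitrarily large, and~\eqref{EqHigh} handles this. As long as $h_{t+1}>4\beta b$, each step lowers $\dist_t^2$ by at least $3\eta_t\beta b\ge3\alpha b/(64\beta)$. So the phase begins with at most $43\beta/\alpha$ such steps, and after one more step $h\le4\beta b$. By Lemma~\ref{LemRay}, $h$ never falls below $-3\beta b/4$. The number $n_s$ of later short steps in the phase thus satisfies
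\[
n_s\frac{\alpha b}{10}\le4.75\beta b+\frac{2.4\beta}{\alpha}\cdot\frac{\alpha b}{40},
\qquad\text{so}\qquad n_s\le48.1\,\frac\beta\alpha .
\]
In total, the phase has at most $(43+1+48.1+2.4)\beta/\alpha\le100\beta/\alpha$ steps. It follows that
\[
b_t\le\max\big\{4\eps^2,\;2^{-\lfloor\alpha t/(100\beta)\rfloor}R^2\big\},
\]
and~\eqref{EqCert} completes the proof. \qed

\subsubsection{Proof of Lemma~\ref{LemRay}}\label{SecPfRay}

Let $A=\pi(F)$, $\Delta=F-A$ and $u=\|\Delta\|$. For $s\in[0,1]$, the point $F_s=A+s\Delta$ lies in $\cD$ and has $\pi(F_s)=A$. We have $h(F)=\int_0^1\ip{G(F_s)}{\Delta}\,ds$. Condition~\eqref{EqS} for the triple $(F,F_s,A)$ then gives
\[
|h(F)-\ip{G(F)}{\Delta}|\le\frac{\beta u^2}2+\alpha\eps u+\frac{\alpha u^2}{50}\le\beta(u^2+\eps^2).
\]
If $u\le\eps$, this bound and~\eqref{EqD} give $h(F)\ge-3\beta\eps^2$. If $u>\eps$, then~\eqref{EqD} shows that $h(F_s)$ is nondecreasing for $s\ge\eps/u$, which reduces the claim to the first case. \qed

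\subsection{Proof of Theorem~\ref{ThmLower}}\label{SecPfLower}

We build a loss that reveals at most one new coordinate of the solution per query. For $z\in\R^T$, write $z^{(k)}=(z_1,\ldots,z_k,0,\ldots,0)$. Let $a\in(0,\infty)^T$ with $\|a\|\le1/20$, and let $H\ge1$. An even $C^1$ function $\Phi:\R^T\to\R$ is an \emph{$(a,H)$-chain} if it has the following two properties.
\begin{enumerate}
\item[(C1)] For all $y,y'$,
\[
\ip{\nabla\Phi(y)}{y}\ge\|y\|^2,\quad\|\nabla\Phi(y)\|\le H\|y\|,\quad|\ip{\nabla\Phi(y)-\nabla\Phi(y')}{y}|\le H\|y-y'\|\|y\| .
\]
\item[(C2)] There is $\zeta\in(0,\frac1{100}]$ such that $\Phi(z-sa)=\Phi(z^{(k)}-sa)$ whenever $1\le k\le T$, $\frac45\le|s|\le\frac65$, and $|z_j|\le\zeta a_j$ for all $j\ge k$.
\end{enumerate}

\begin{lem}\label{LemEmbed}
Given an $(a,H)$-chain and $\alpha>0$, there is a random instance with $r=1$, $\cF=\R^d$, $\eps=0$ and $\dist(F^0)=\|a\|$ that satisfies the hypotheses of Section~\ref{SecCW} with $\beta=12H\alpha$. On it, every first-order method obeys, with probability at least $0.99$,
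\[
\dist^2(F^t)\ge0.98\sum_{j>t}a_j^2\qquad\text{for all }t<T .
\]
If $\nabla\Phi$ is $H$-Lipschitz, then~\eqref{EqU} holds and $G$ is $\beta$-Lipschitz on $\cD$.
\end{lem}

\begin{lem}\label{LemChains}
Let $K\ge2$ be real and let $T\ge2$ be an integer.
\begin{enumerate}
\item[(a)] There is an $(a,24K)$-chain with $\sum_{j>t}a_j^2=(1-K^{-2})^t\|a\|^2$ for all $t<T$.
\item[(b)] There is an $(a,C_3K)$-chain with $C_3K$-Lipschitz gradient and with $a_j^2$ proportional to $(1-1/K)^j$.
\end{enumerate}
\end{lem}

For part (a) of the theorem, take $K=\beta/(288\alpha)$ and $T=N+1$. For part (b), take $K=\beta/(12C_3\alpha)$ and $T=N+\lceil K\rceil$. In the latter case, $\sum_{j>t}a_j^2\ge(1-e^{-1})(1-1/K)^t\|a\|^2$ for $t\le N$. Both claims now follow from Lemma~\ref{LemEmbed} once $C_0$ is large enough. \qed

\subsubsection{Proof of Lemma~\ref{LemEmbed}}

After rescaling the loss, we may take $\alpha=1/3$ and $\beta=4H$. Write $F=(s,x)\in\R\times\R^{d-1}$. Let $U$ have uniformly random orthonormal columns $u_1,\ldots,u_T\in\R^{d-1}$. Set
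\[
z=U^\top x,\qquad F^*=(1,Ua),\qquad F^0=(1,0),\qquad\rho=1/10 .
\]
Let $\delta_0=\zeta\min_ja_j$. Let $\theta$ be the even function with $\theta(0)=0$ and $\theta'(t)=[\min\{t,2\delta_0-t\}]_+$ for $t\ge0$. Thus $\theta(t)=t^2/2$ for $|t|\le\delta_0$. Fix a smooth even function $\chi(F)$ that equals one where $\big||s|-1\big|\le\frac18$ and $\|x\|\le\frac12$, and that vanishes unless $\big||s|-1\big|<\frac15$ and $\|x\|<1$. Define
\begin{equation}\label{EqHard}
\cL(F)=\chi(F)\Big[\underbrace{\frac{(s^2-1)^2}8+\frac{\|x\|^2}2+\sum_{j}\Big(\theta(z_j)-\frac{z_j^2}2\Big)}_{\Psi(F)}+\Phi(z-sa)\Big].
\end{equation}
This function is even and $C^1$. It equals $\cL_n(FF^\top)$, where $\cL_n(M)=\cL(Me_1/\sqrt{M_{11}})$ for $M_{11}>0$ and $\cL_n(M)=0$ otherwise. Also, $\chi=1$ on a neighborhood of $\cD$.

\paragraph{Verifying the hypotheses:}
On the slab $|s|\le1.1$, the gradient of $\Psi$ is $2$-Lipschitz and vanishes at $\pm F^*$. The linear map $F\mapsto y:=z-sa$ has squared norm at most $2$ and sends $\pm F^*$ to zero. So (C1) gives~\eqref{EqCWc} for both $A=\pm F^*$, with constant $2+2H\le\beta$. It also gives $\|G(F)\|\le\beta\,\dist(F)$ on $\cD$, which implies~\eqref{EqCWb}. If $\nabla\Phi$ is $H$-Lipschitz, then the bracket in~\eqref{EqHard} has $\beta$-Lipschitz gradient on the slab. This proves the last assertion of the lemma.

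For~\eqref{EqCWa}, assume by symmetry that $\pi(F)=F^*$. If $\theta'(z_j)\ne0$, then $|z_j-a_j|\ge98\delta_0\ge98|\theta'(z_j)|$. Moreover, $\|y\|^2\ge\frac12\|z-a\|^2-\|a\|^2(s-1)^2$. Hence
\[
\ip{G(F)}{F-F^*}\ge\frac{s(s+1)}2(s-1)^2+\|x-Uz\|^2-\frac{\|z-a\|^2}{98}+\|y\|^2\ge\frac13\|F-F^*\|^2 .
\]
For $A=-F^*$, the left side of~\eqref{EqCWa} is at least $-\beta\rho\|F+F^*\|\ge-\beta$, and the right side is at most $-3\beta$. Finally, define $\tau$ by $\rho=(1-\tau^2)\|F^*\|$. Then $(1-\tau)\|F^*\|\ge\rho/2\ge\|a\|=\dist(F^0)$.

\paragraph{Limiting the information in each query:}
Let $\cL^{(k)}$ be the function~\eqref{EqHard} with $z$ replaced by $z^{(k)}$. It depends on $U$ only through $u_1,\ldots,u_k$. By (C2), it agrees with $\cL$ on the open set
\[
O_k=\{F:\|x\|>1\}\cup\{F:|z_j|<\delta_0\text{ for all }j\ge k\}.
\]
Consider a simulated run in which the query $F^t=(s^t,x^t)$ is answered using $\cL^{(t+1)}$. In this run, $F^t$ is determined by the seed and $u_1,\ldots,u_t$. Conditionally on these, each $u_j$ with $j>t$ is uniform on the unit sphere of a space of dimension $d-1-t$. If $\|x^t\|\le1$, the spherical cap bound shows that $|\ip{u_j}{x^t}|\ge\delta_0$ with probability at most $2e^{-(d-1-T)\delta_0^2/2}$.

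Take $d\ge T+1+C\delta_0^{-2}\log(2T)$. By a union bound, with probability at least $0.99$ we have $F^t\in O_{t+1}$ for all $t<T$. On this event, the simulated and true runs coincide, by induction on $t$. A point $F\in O_{t+1}$ satisfies either $\dist(F)\ge1-\|a\|\ge\|a\|$ or $\dist^2(F)\ge\sum_{j>t}(a_j-\delta_0)^2$. In both cases the stated bound holds. \qed

\subsubsection{Proof of Lemma~\ref{LemChains}}

\paragraph{Part (a):}
We construct a homogeneous function that is close to $\|y\|^2$ in value but ignores the unexplored coordinates. Put $R_j=(1-K^{-2})^{(j-1)/2}/20$. Set $a_j=R_j/K$ for $j<T$ and $a_T=R_T$, so that $\sum_{i\ge j}a_i^2=R_j^2$.

Let $\delta=1/(8T)$. Choose a $C^1$ function $\psi$ with $0\le\psi'\le1$ that is the identity on $[1-\delta,1+\delta]$ and has $\psi'=0$ outside $(1-2\delta,1+2\delta)$. Then $|\psi-1|\le2\delta$. Define $Q_T=y_T^2$ and, for $j=T-1,\ldots,1$,
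\[
B_j=y_j^2+Q_{j+1},\qquad Q_j=B_j\,\psi\big(K^2y_j^2/B_j\big),
\]
with $Q_j=0$ when $B_j=0$. Set $\Phi=Q_1$. Each $Q_j$ is even, homogeneous of degree two, and depends only on $y_j,\ldots,y_T$. With $n_j=\|(y_j,\ldots,y_T)\|$, induction gives
\begin{equation}\label{EqQsize}
(1-2\delta)^{T-j}n_j^2\le Q_j\le(1+2\delta)^{T-j}n_j^2 .
\end{equation}

Let $\gamma=1+4\delta$. We claim that $Q_j$ is $C^1$ with $\|\nabla Q_j\|\le2K\gamma^{T-j+1}n_j$. This is clear for $j=T$. Assume it for $j+1$. Where $n_j>0$, put $\xi=K^2y_j^2/B_j$. Then
\[
\nabla Q_j=\psi'(\xi)\,2K^2y_je_j+\big(\psi(\xi)-\xi\psi'(\xi)\big)\nabla B_j .
\]
The induction hypothesis gives $\|\nabla B_j\|\le2K\gamma^{T-j}n_j$. If $\psi'(\xi)\ne0$, then $K^2y_j^2\le(1+2\delta)B_j$, and so $2K^2|y_j|\le2K\gamma^{T-j}n_j$ as well. Since $|\psi(\xi)-\xi\psi'(\xi)|\le1-\psi'(\xi)+4\delta$, the gradient bound follows. Where $n_j=0$, inequality~\eqref{EqQsize} shows that $Q_j$ is differentiable with zero gradient, and the bound just proved gives continuity of the gradient.

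Thus $\|\nabla\Phi(y)\|\le4K\|y\|$. Euler's identity and~\eqref{EqQsize} give $\ip{\nabla\Phi(y)}{y}=2\Phi(y)\ge\|y\|^2$. Euler's identity also gives
\[
\ip{\nabla\Phi(y)-\nabla\Phi(y')}{y}=2\Phi(y)-2\Phi(y')-\ip{\nabla\Phi(y')}{y-y'}.
\]
If $\|y'\|\le2\|y\|$, the right side is at most $24K\|y\|\|y-y'\|$ in absolute value. Otherwise $\|y\|+\|y'\|\le3\|y-y'\|$, and the left side is at most $12K\|y\|\|y-y'\|$ in absolute value. This proves (C1).

For (C2), take $\zeta=\delta/20$ and $k<T$; the case $k=T$ is trivial. Let $y=z-sa$ with $z$ and $s$ as in (C2), and let $\mathcal I=[(1-\delta/16)^2,(1+\delta/16)^2]$. Then $y_j^2\in s^2a_j^2\,\mathcal I$ for $j\ge k$. In particular, $Q_T\in s^2R_T^2\,\mathcal I$.

Suppose that $Q_{j+1}\in s^2R_{j+1}^2\,\mathcal I$ for some $j\ge k$. Then both $B_j$ and $K^2y_j^2$ lie in $s^2R_j^2\,\mathcal I$. Their ratio lies in $[1-\delta,1+\delta]$, so $Q_j=K^2y_j^2\in s^2R_j^2\,\mathcal I$. By downward induction, $Q_k=K^2y_k^2$. Hence $\Phi$ depends only on $y_1,\ldots,y_k$ on this region, which also contains $z^{(k)}-sa$.

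\paragraph{Part (b):}
Take $a_j^2$ proportional to $(1-1/K)^j$, with $\|a\|=1/20$. Let $\phi$ be a smooth even function, nonincreasing on $[0,\infty)$, that equals one on $[0,\frac12]$ and zero on $[\frac34,\infty)$. Put $w_0=0$, $w_j=y_j/a_j$ and $c_*=2e^{-16}$. Define
\[
\Phi(y)=\frac{65K}{c_*}\sum_{j=1}^TJ_j(y),\qquad J_j(y)=a_j^2\Big(1-\phi(w_{j-1})e^{-w_j^2}+[|w_j|-2]_+^2\Big).
\]
The weights $a_j$ decrease, so each $\nabla J_j$ has a universal Lipschitz constant. Each coordinate occurs in at most two terms. So $\nabla\Phi$ is $C_3K$-Lipschitz, and it vanishes at zero. This gives the last two bounds in (C1).

For the first bound, note that
\[
g_j:=\ip{\nabla J_j(y)}{y}\ge a_j^2\Big(2w_j^2\phi(w_{j-1})e^{-w_j^2}+2|w_j|\,[|w_j|-2]_+\Big)\ge0 .
\]
In particular, $g_j\ge y_j^2$ when $|w_j|\ge4$. Consequently $y_j^2\le g_j+16a_j^2$ always, and $y_j^2\le g_j/c_*$ whenever $|w_{j-1}|\le\frac12$. If all $|w_j|\le\frac12$, the first bound follows. Otherwise let $k$ be the first index with $|w_k|>\frac12$. Then $\sum_{j>k}a_j^2\le Ka_k^2\le4Ky_k^2\le4Kg_k/c_*$, and so
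\[
\|y\|^2\le\frac{1+64K}{c_*}\sum_jg_j\le\ip{\nabla\Phi(y)}{y}.
\]
Finally, take $\zeta=1/100$. On the region in (C2), we have $0.79\le|w_j|\le1.21$ for $j\ge k$. Therefore $J_j=a_j^2$ for all $j>k$, which proves (C2). \qed

\section{Proofs of corollaries}

In both models, up to an additive constant,
\[
\cL(F)=\tfrac12\|FF^\top-M^*\|_\circ^2-\ip{W}{FF^\top}.
\]
Here $\|Z\|_\circ^2=p^{-1}\sum_{(i,j)\in\Omega}Z_{ij}^2$ for completion, and $\|Z\|_\circ^2=n^{-1}\sum_i\ip{X_i}{Z}^2$ for regression. Both seminorms are invariant under transposition. In terms of the associated bilinear form,
\begin{equation}\label{EqGrad}
\ip{G(F)}{V}=2\ip{FF^\top-M^*}{VF^\top}_\circ-2\ip{WF}{V}.
\end{equation}
The assumption $2\eps<\rho$ implies that $\|W\|_\op\le\sigma_r^2$.

\subsection{Proof of Corollary~\ref{CorMC}}\label{SecPfMC}

The constraint set contains $\cE$, so it is faithful. Write $P_\perp=I-P$ and $\mathcal T=\{Z:P_\perp ZP_\perp=0\}$. The following lemma is proved in Appendix~\ref{AppSampling}.

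\begin{lem}\label{LemSampling}
If $p\ge C\mu r\log d/d$, then the following hold with probability at least $1-2d^{-3}$.
\begin{enumerate}
\item[(a)] For all $Z\in\mathcal T$, we have $0.99\|Z\|^2\le\|Z\|_\circ^2\le1.01\|Z\|^2$.
\item[(b)] For all $\ell>0$ and all $X,Y\in\R^{d\times r}$ with row norms at most $\ell$,
\[
\|XY^\top\|_\circ\le1.01\|X\|\|Y\|+C\ell\sqrt{\log d/p}\;(\|X\|+\|Y\|).
\]
\end{enumerate}
\end{lem}

We use part (b) with $\ell=10\sigma_1\sqrt{\mu r/d}$, and we write $\omega=C\ell\sqrt{\log d/p}$. The sample size assumption gives $\sigma_1\omega\le c\sigma_r^2$, where $c$ can be made as small as we wish by increasing $C_2$.

\paragraph{Local descent:}
Let $F\in\cD$, $A=\pi(F)$, $\Delta=F-A$, $u=\|\Delta\|$ and $Z=A\Delta^\top+\Delta A^\top\in\mathcal T$. Since $A^\top\Delta$ is symmetric, $\|Z\|^2=2\|A\Delta^\top\|^2+2\|A^\top\Delta\|^2\ge2\sigma_r^2u^2$. We also have $FF^\top-M^*=Z+\Delta\Delta^\top$. Lemma~\ref{LemSampling} therefore gives
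\begin{equation}\label{EqBasic}
\|Z\|_\circ\ge1.4\sigma_ru,\qquad\|\Delta\Delta^\top\|_\circ\le1.01u^2+2\omega u\le0.65\sigma_ru,\qquad\|FF^\top-M^*\|_\circ\le3\sigma_1u .
\end{equation}
By~\eqref{EqGrad} and the bound $\|F\|\le2\sqrt r\sigma_1$,
\begin{align*}
\ip{G(F)}{\Delta}&=\ip{Z+\Delta\Delta^\top}{Z+2\Delta\Delta^\top}_\circ-2\ip{WF}{\Delta}\\
&\ge\big(\|Z\|_\circ-\|\Delta\Delta^\top\|_\circ\big)\big(\|Z\|_\circ-2\|\Delta\Delta^\top\|_\circ\big)-4\sqrt r\sigma_1\|W\|_\op u\\
&\ge0.075\sigma_r^2u^2-0.025\sigma_r^2u^2-160r\kappa^2\|W\|_\op^2\;\ge\;\alpha(u^2-\eps^2).
\end{align*}

\paragraph{Relaxed local smoothness:}
Let $F,F'\in\cD$ and $A\in\cE$. Put $\Lambda=F-F'$, $V=F-A$ and $D=\|\Lambda\|+\|V\|$. Every $X\in\{F,F',\Lambda,V\}$ satisfies
\[
\|X\|_\op\le4\sigma_1,\qquad\|P_\perp X\|\le\min\{2\sigma_1,D\},\qquad\|P_\perp X\|_{2,\infty}\le2\nu+4\sigma_1\sqrt{\mu r/d}\le\ell .
\]
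For $X,Y$ in this list, $XY^\top$ is the sum of its orthogonal projection onto $\mathcal T$ and $(P_\perp X)(P_\perp Y)^\top$. The two parts of Lemma~\ref{LemSampling} thus give
\begin{equation}\label{EqProduct}
\|XY^\top\|_\circ\le C\|X\|\min\{\sigma_1,\|Y\|\}+2\omega D .
\end{equation}
By~\eqref{EqGrad},
\[
\tfrac12\ip{G(F)-G(F')}{V}=\ip{\Lambda F^\top+F'\Lambda^\top}{VF^\top}_\circ+\ip{F'F'^\top-M^*}{V\Lambda^\top}_\circ-\ip{W\Lambda}{V}.
\]
By~\eqref{EqBasic} and~\eqref{EqProduct}, the right side is bounded in absolute value by
\[
C(\sigma_1\|\Lambda\|+\omega D)(\sigma_1\|V\|+\omega D)+C\sigma_1\dist(F')\big(\|V\|\|\Lambda\|+\omega D\big)+\sigma_r^2\|\Lambda\|\|V\| .
\]
Since $\dist(F')\le\min\{\sigma_1,D\}$, this is at most $C\sigma_1^2\|\Lambda\|\|V\|+C\sigma_1\omega D^2$. Condition~\eqref{EqS} follows when $C_1$ and $C_2$ are large enough.

\paragraph{Upper curvature:}
Now take $A=\pi(F)$, so that $D=\|\Lambda\|+\dist(F)$. Expanding the loss gives
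\[
\cL(F')-\cL(F)-\ip{G(F)}{F'-F}=\ip{FF^\top-M^*}{\Lambda\Lambda^\top}_\circ-\ip{W\Lambda}{\Lambda}+\tfrac12\|\Lambda F^\top+F'\Lambda^\top\|_\circ^2 .
\]
By~\eqref{EqBasic} and~\eqref{EqProduct}, the right side is at most $C\sigma_1^2\|\Lambda\|^2+C\sigma_1\omega\,\dist^2(F)$. This proves~\eqref{EqU}. Theorems~\ref{ThmConst} and~\ref{ThmAdapt} now give the corollary. \qed

\subsection{Proof of Corollary~\ref{CorReg}}\label{SecPfReg}

The verification above used the model only through~\eqref{EqBasic} and~\eqref{EqProduct}. For regression, both hold with $\omega=0$. Indeed, the matrices in~\eqref{EqBasic} are symmetric of rank at most $2r$. Also, $\|XY^\top\|_\circ$ depends only on the symmetric part of $XY^\top$, which has rank at most $2r$ and norm at most $\|X\|\|Y\|_\op$. No bound on row norms is needed, so the three conditions hold for any $\cF$. \qed

\section{Discussion}

Under local descent and smoothness, the worst-case cost of factorized estimation depends only on $\beta/\alpha$. The dependence is quadratic in general and linear under an upper curvature bound, and projected gradient descent is optimal in both cases.

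Some limitations remain. The guarantees are local, and the step sizes use $\alpha$ and $\beta$. The lower bounds concern the general classes in high dimension, so they do not rule out faster methods for particular models. We have not optimized the numerical constants or the factor $\kappa^4$ in the sample size of Corollary~\ref{CorMC}.

\appendix
\section{Proof of Lemma~\ref{LemSampling}}\label{AppSampling}

Part (a) is the tangent space estimate of Cand\`es and Recht~\cite{CR}, for symmetric sampling. We use the matrix Chernoff bound~\cite{Tropp} in the following form. Consider a sum of independent positive semidefinite operators on an $m$-dimensional space, each of norm at most $B$, whose mean is the identity. For $\delta\in(0,1)$, the sum differs from the identity by more than $\delta$ in norm with probability at most $2me^{-\delta^2/(3B)}$.

The projection of $e_ie_j^\top$ onto $\mathcal T$ has squared norm at most $2\mu r/d$. Hence the form $\|\cdot\|_\circ^2$ on $\mathcal T$ is such a sum over pairs $i\ge j$, with $B=4\mu r/(pd)$ and $m\le d^2$. Taking $\delta=0.01$ proves (a) with probability at least $1-d^{-3}$.

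For part (b), we begin with an edge count of the kind used in~\cite{FO}. For nonempty $S,S'\subseteq\{1,\ldots,d\}$, the number $|\Omega\cap(S\times S')|$ is a sum of independent variables with values in $[0,2]$, and its mean is $p|S||S'|$. By Bernstein's inequality,
\begin{equation}\label{EqEdges}
|\Omega\cap(S\times S')|\le1.01p|S||S'|+C(|S|+|S'|)\log d
\end{equation}
fails with probability at most $d^{-5(|S|+|S'|)}$. By a union bound, \eqref{EqEdges} holds for all $S,S'$ with probability at least $1-d^{-3}$.

Fix such an $\Omega$, and put $x_i=\|X_{i\cdot}\|^2/\ell^2$ and $y_j=\|Y_{j\cdot}\|^2/\ell^2$. These numbers lie in $[0,1]$. Draw independent random sets $S$ and $S'$, where $S$ contains $i$ with probability $x_i$ and $S'$ contains $j$ with probability $y_j$. Taking expectations in~\eqref{EqEdges} gives
\[
\sum_{(i,j)\in\Omega}x_iy_j\le1.01p\Big(\sum_ix_i\Big)\Big(\sum_jy_j\Big)+C\Big(\sum_ix_i+\sum_jy_j\Big)\log d .
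\]
Since $(XY^\top)_{ij}^2\le\ell^4x_iy_j$, we conclude that
\[
\|XY^\top\|_\circ^2\le1.01\|X\|^2\|Y\|^2+\frac{C\ell^2\log d}{p}\big(\|X\|^2+\|Y\|^2\big).
\]
Taking square roots proves (b). \qed

\end{document}
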